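\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\sC{\mathscr{C}}
\def\sB{\mathscr{B}}

\begin{document}

\title[Anomalous spreading in a random environment]{From $\log t$ to $t^{1/3}$: Anomalous spreading of two-type branching Brownian motion in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-type reducible branching Brownian motion can spread faster than either of its types. With constant branching rates, its maximum deviates from a linear function of time by at most a logarithm, and by $O(1)$ inside the anomalous spreading region.

We let the branching rates be i.i.d.\ in space and determine the phase diagram under a velocity condition. In the anomalous region the mean of the maximum gains a positive term of order $t^{1/3}$. Its coefficient is explicit and makes a double jump at the boundary of the region. Where the two normal regions meet, the gain is of order $t^{1/2}$. We also prove that in the anomalous region all leading families are founded within bounded distance of a single site. This site has Chernoff fluctuations of order $t^{2/3}$, and the arrival times of the families converge to a Cox process.
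\end{abstract}

\maketitle

\section{Introduction and main results}

The maximum of branching Brownian motion (BBM) is the basic probabilistic model for an invasion front. Bramson \cite{Bra} showed that it moves linearly with a logarithmic delay. Two extensions of this result have been developed separately.

The first concerns populations with several types. If type $1$ produces type $2$ but not conversely, the population may be strictly faster than both types. This \emph{anomalous spreading} was studied by Weinberger, Lewis and Li \cite{WLL}, Biggins \cite{Big} and Holzer \cite{Hol}. Belloum and Mallein \cite{BM} found the extremal process inside the two normal regions $\sC_I,\sC_{II}$ and the anomalous region $\sC_{III}$. Belloum \cite{Bel} and Ma and Ren \cite{MR1,MR2} treated the boundaries and their neighbourhoods; see \cite{Sta} for longer cascades of types. The logarithmic coefficient, suitably normalized, falls from $3$ to $1$ to $0$ as one enters $\sC_{III}$. Corrections of order $t^{1/3}$ are known for time-dependent variances \cite{FZ,MZ}, and Belloum and Mallein \cite[Section 2.2]{BM} asked for a multitype BBM showing a similar phenomenon.

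The second extension lets the branching rate of a single type be a random function of space. The speed goes back to Freidlin \cite{Fre}. Invariance principles were proved in \cite{CD,DS,HRS}, and quenched tightness in \cite{CDO,CDa}.

As far as we know, the corrections to the speed have not been determined when both features are present. We do so here, and the answer resembles neither of the two theories. The leading particles choose where to change type, and in a random medium this choice is worth a power of $t$.

\subsection{Branching Brownian motions in random environment}

Let $\xi(k)=(\xi_1(k),\xi_2(k))$, $k\in\mathbb Z$, be i.i.d.\ bounded vectors with $\xi_i(k)\ge a>0$. The two coordinates may be dependent. Put $\xi(x)=\xi(\lfloor x\rfloor)$ and $b_i=\operatorname{ess\,sup}\xi_i(0)$. A particle of type $i$ moves as a Brownian motion with diffusion coefficient $\sigma_i^2>0$. At position $x$ it splits into two particles of type $i$ at rate $\xi_i(x)$.

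Let $\mathbf P^i_x$ be the law of this Brownian motion $B$ started at $x$, and let $H_y$ be its hitting time of $y$. For $\lambda>b_i$ and $x\le y$, set
\[
S_i(x,y;\lambda)=-\log\mathbf E^i_x\exp\Big\{\int_0^{H_y}(\xi_i(B_s)-\lambda)\dif s\Big\},\qquad S_i(y,x;\lambda)=-S_i(x,y;\lambda).
\]
By the Markov property, $S_i$ is additive over adjacent intervals. Define
\[
\gamma_i(\lambda)=\E S_i(0,1;\lambda),\qquad f_i(\lambda)=\gamma_i(\lambda)/\lambda .
\]
A first moment bound shows that type $i$ alone has speed at most $1/\sup f_i$. The velocity condition of \cite{CD,DS,CDO} corresponds to this supremum being attained.

\subsection{Two-type reducible branching Brownian motions in random environment}

Now let each type $1$ particle also give birth to type $2$ particles at rate $1$. We start with one type $1$ particle at the origin. We write $\mathsf P^\xi$ for the law given $\xi$, and $\P$ for the joint law of $\xi$ and the process. Let $M_t$ be the maximal position at time $t$, and $T_n$ the first time at which some particle reaches $n\in\mathbb N$. We make two assumptions.
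\begin{enumerate}
\item[(A)] The supremum
\[
1/v:=\sup\{f_1(\lambda_1)\wedge f_2(\lambda_2):\ \lambda_1>b_1,\ \lambda_2>b_2,\ \lambda_1\le\lambda_2\}
\]
is attained.
\end{enumerate}
A maximizer $(\lambda_1,\lambda_2)$ can then be chosen to satisfy one row of Table \ref{tab}. Indeed, suppose that some maximizer has $f_1(\lambda_1)\ne f_2(\lambda_2)$. Translating both coordinates shows that the smaller value has zero derivative. Otherwise no admissible move of one coordinate increases its value. This gives $f_1'=f_2'=0$ if $\lambda_1<\lambda_2$, and $f_2'\le0\le f_1'$ if $\lambda_1=\lambda_2$. We fix such a maximizer.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Regime & Conditions & $q$\\ \hline
$\sC_I$ & $f_1<f_2$, \ $f_1'=0$ & $1$\\
$\sC_{II}$ & $f_2<f_1$, \ $f_2'=0$ & $0$\\
$\sB_{I,II}$ & $f_1=f_2$, \ $f_1'=f_2'=0$ & $0$\\
$\sB_{I,III}$ & $\lambda_1=\lambda_2$, \ $f_1=f_2$, \ $f_2'<0=f_1'$ & $1$\\
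$\sB_{II,III}$ & $\lambda_1=\lambda_2$, \ $f_1=f_2$, \ $f_2'=0<f_1'$ & $0$\\
$\sC_{III}$ & $\lambda_1=\lambda_2$, \ $f_1=f_2$, \ $f_2'<0<f_1'$ & $f_2'/(f_2'-f_1')$\\ \hline
\end{tabular}
\medskip
\caption{The six regimes. Here $f_i$ and $f_i'$ are evaluated at $\lambda_i$. The triple point is counted in $\sB_{I,II}$.}\label{tab}
\end{table}

\begin{enumerate}
\item[(B)] $\P\big((\lambda_1-\xi_1(0))/(\sigma_1\lambda_1)^2\ne(\lambda_2-\xi_2(0))/(\sigma_2\lambda_2)^2\big)>0$.
\end{enumerate}
Assumption (B) holds, for example, if $\xi_1(0)$ and $\xi_2(0)$ are independent and not both constant.

In $\sC_{III}$ we have $\sup f_i>1/v$ for both types, so the speed $v$ is anomalous. In the last three rows we write $\lambda_*=\lambda_1=\lambda_2$. There $qf_1'+(1-q)f_2'=0$, and we set
\[
\Delta=f_1'-f_2',\qquad D=-qf_1''-(1-q)f_2'',\qquad \kappa=\Delta^2/D .
\]
Note that $D=-(q\gamma_1''+(1-q)\gamma_2'')/\lambda_*$, which is positive by Lemma \ref{lem-S}. In the first three rows we set $\kappa=0$.

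\begin{remark}
Comparison with constant rates shows that (A) holds for weak disorder. All six regimes occur there. The three open ones arise by perturbing constant rates, and two identically distributed types give $\sB_{I,II}$. For the other boundaries, let $\theta_i$ be the value of $\gamma_i$ at the maximum of $f_i$, so that $f_i'$ has the sign of $\theta_i-\gamma_i$. Take $\theta_2<\theta_1$. Multiplying $(\sigma_1^2,\xi_1)$ by $c$ turns $\gamma_1$ into $\gamma_1(\cdot/c)$, so the graphs of $\gamma_1$ and $\gamma_2$ can be made to meet at any height in $[\theta_2,\theta_1]$.
\end{remark}

\subsection{Main results}

The effect of the disorder is measured by
\[
V(k)=\frac{S_2(0,k;\lambda_2)}{\lambda_2}-\frac{S_1(0,k;\lambda_1)}{\lambda_1},\qquad \varsigma^2=\lim_{k\to\infty}\frac{\operatorname{Var}V(k)}{k}.
\]
Outside $\sC_I\cup\sC_{II}$, $V$ is centered and $\varsigma>0$ by Lemma \ref{lem-mart}. Let $\mathsf B$ be a two-sided standard Brownian motion and
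\[
\mathcal M=\max_{s\in\R}(\mathsf B_s-s^2/2),\qquad \mathcal N=\max_{s\ge0}(\mathsf B_s-s^2/2).
\]
Both maxima are attained at a unique point. Their means can be written in terms of Airy functions, and $\E\mathcal M=0.9961\ldots$, $\E\mathcal N=0.6955\ldots$; see \cite{JLM}.

\begin{theorem}\label{thm-mean}
Assume (A) and (B). As $t\to\infty$,
\[
\E M_t-vt=\begin{cases}
O(t^{3/10})&\text{in }\sC_I\cup\sC_{II},\\
(\E\mathcal N+o(1))\,(v^4\varsigma^4t/\kappa)^{1/3}&\text{in }\sB_{I,III}\cup\sB_{II,III},\\
(\E\mathcal M+o(1))\,(v^4\varsigma^4t/\kappa)^{1/3}&\text{in }\sC_{III},\\
(1+o(1))\,(2v^3\varsigma^2t/\pi)^{1/2}&\text{in }\sB_{I,II}.
\end{cases}
\]
\end{theorem}

This follows from a formula that holds for all but a very small set of environments. For integers $0\le k\le n$, let
\[
h_n(k)=\frac{S_1(0,k;\lambda_1)}{\lambda_1}+\frac{S_2(k,n;\lambda_2)}{\lambda_2}+\frac{\kappa(k-qn)^2}{2n}.
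\]
Let $\tau_n=\min_kh_n(k)$, let $x_n$ be the smallest minimizer, and put $g_n=h_n(\lfloor qn\rfloor)$.

\begin{theorem}\label{thm-var}
Assume (A) and (B).
\begin{enumerate}[(i)]
\item In every regime there are $c,C>0$ such that, for large $n$ and $t$,
\begin{align}
\P(|T_n-\tau_n|>n^{3/10})&\le e^{-c\log^2n},\label{eq-T}\\
\P\big(|M_t-vt-v(t-\tau_{\lfloor vt\rfloor})|>Ct^{3/10}\big)&\le e^{-c\log^2t}.\label{eq-M}
\end{align}
\item In $\sC_{III}$, $\sB_{II,III}$ and $\sB_{I,III}$, the pair
\[
\Big(\frac{x_n-qn}{(\varsigma n/\kappa)^{2/3}},\ \frac{g_n-T_n}{(\varsigma^4n/\kappa)^{1/3}}\Big)
\]
converges in law to the location and value of the maximum of $\mathsf B_s-s^2/2$ over $\R$, $[0,\infty)$ and $(-\infty,0]$ respectively. In $\sB_{I,II}$, the pair $(x_n/n,(g_n-T_n)/(\varsigma\sqrt n))$ converges in law to the location and value of the maximum of $\mathsf B$ over $[0,1]$.
\end{enumerate}
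\end{theorem}

\begin{remark}
The term $g_n$ has mean $n/v+O(1)$ and carries the Gaussian fluctuations familiar from one type. The term $g_n-\tau_n$ is new. In $\sC_{III}$ the limit law of $x_n$ is, up to scale, that of Chernoff \cite{Che}.

Regarding the question in \cite{BM}, we see that two types and time-independent rates suffice for a $t^{1/3}$ term. It differs from the term in \cite{FZ,MZ} in two ways: it is positive, and it appears after averaging over the medium or subtracting $g_n$. We do not identify the lower order terms in $\sC_I\cup\sC_{II}$, and we do not treat laws violating (A).
\end{remark}

Our last result describes $\sC_{III}$ with precision $O(1)$. Let $\mathcal B$ be the set of type $2$ particles with a type $1$ parent. The \emph{family} of $u\in\mathcal B$ consists of $u$ and its descendants. Let $X_u$ be the birthplace of $u$, and $T_{n,u}$ the time at which its family reaches $n$. Put
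\[
t_n=\inf\{t:\ \mathsf E^\xi\#\{u\in\mathcal B:T_{n,u}\le t\}\ge1\}.
\]
Let $X_u(t)$, $u\in N_t^1$, be the positions of the type $1$ particles, and let $W$ be the limit of the additive martingale
\[
W_t=\sum_{u\in N^1_t}\exp\{S_1(0,X_u(t);\lambda_*)-\lambda_*t\}.
\]

\begin{theorem}\label{thm-loc}
Assume (A) and (B), and consider the regime $\sC_{III}$.
\begin{enumerate}[(i)]
\item For almost every $\xi$, we have $W>0$ $\mathsf P^\xi$-a.s., and $\sum_{u\in\mathcal B}\delta_{T_{n,u}-t_n}$ converges in law under $\mathsf P^\xi$ to a Cox process with intensity $\lambda_*We^{\lambda_*y}\dif y$. Moreover,
\[
\mathsf P^\xi(T_n>t_n+y)\to\mathsf E^\xi\exp\{-We^{\lambda_*y}\}.
\]
\item For every $y\in\R$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\P(\exists u\in\mathcal B:\ T_{n,u}\le t_n+y,\ |X_u-x_n|>K)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
With constant rates, the birthplaces of the leading families are spread over a window of order $\sqrt n$ \cite{BM}. Arbitrarily weak disorder satisfying (B) shrinks this window to $O(1)$ and moves it by order $n^{2/3}$. This is analogous to Golosov's localization of Sinai's walk \cite{Gol}.
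\end{remark}

\textbf{Outline.} Section 2 collects estimates on hitting times and on the environment. Section 3 proves \eqref{eq-T}. Section 4 completes the proofs of Theorems \ref{thm-var} and \ref{thm-mean}, and Section 5 proves Theorem \ref{thm-loc}. Two lemmas on the environment are proved in the appendices.

\textbf{Notation convention.} We fix compact intervals $J_i\subset(b_i,\infty)$ centered at $\lambda_i$, with $J_1=J_2=J$ if $\kappa>0$. Constants $c,C$ and those implicit in $O(\cdot)$ may change between lines. They do not depend on $n$, on $\lambda\in J_i$ or on the realization of $\xi$. The integer $n$ is always large. A dot denotes $\partial_\lambda$, and
\[
S(x,\lambda)=S_1(0,x;\lambda)+S_2(x,n;\lambda).
\]
A \emph{line of descent} follows one child of the same type at each splitting, so it is a Brownian motion.

\subsection{Discussion of our results}

\subsubsection{Heuristics for the exponent $1/3$}
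Consider a lineage in $\sC_{III}$ that changes type at $qn+d$. In the averaged medium it loses time $\kappa d^2/(2n)$. It also crosses $|d|$ cells as the other type, which gains or loses a time of order $\varsigma|d|^{1/2}$. The two effects balance at $|d|\approx n^{2/3}$, where they are of order $n^{1/3}$. The same balance governs the maximum of an epidemic curve \cite{Bar}. On the boundary of $\sC_{III}$ only one sign of $d$ is available, and in $\sB_{I,II}$ there is no quadratic loss.

\subsubsection{Application to F-KPP equations}
Let $u_i(t,x)$ be the quenched probability that $M_t\ge0$, starting from a type $i$ particle at $x$. These functions form the mild solution of
\begin{align*}
\partial_tu_1&=\tfrac12\sigma_1^2\partial_x^2u_1+\xi_1u_1(1-u_1)+u_2(1-u_1),\\
\partial_tu_2&=\tfrac12\sigma_2^2\partial_x^2u_2+\xi_2u_2(1-u_2),\qquad u_i(0,\cdot)=1_{[0,\infty)} .
\end{align*}
By stationarity, $\E\sum_{n\ge1}u_1(t,-n)=\E\lfloor M_t^+\rfloor$, which is $\E M_t+O(1)$ by the estimates of Section 4. So Theorem \ref{thm-mean} also gives the mean length invaded by this system.

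\section{Preliminary results}

\subsection{Brownian motion estimates}

We use the tilted measures of \cite{CD,DS}. For $x\le y$, the \emph{$\lambda$-tilted law} of $(B_s)_{s\le H_y}$ has density $\exp\{\int_0^{H_y}(\xi_i(B_s)-\lambda)\dif s+S_i(x,y;\lambda)\}$ with respect to $\mathbf P_x^i$. Under this law, the crossing times of consecutive intervals are independent, and $H_y$ has mean $\dot S_i$ and variance $-\ddot S_i$. Call a positive random variable \emph{regular} if its density lies between $c1_{[1,2]}(s)$ and $Ce^{-cs}$.

\begin{lemma}\label{lem-S}
Let $\lambda\in J_i$, $x\le y$ and $0\le j\le3$.
\begin{enumerate}[(i)]
\item If $1\le y-x\le2$, then $H_y$ is regular under the tilted law.
\item We have $S_i\ge c(y-x)$ and $|\partial_\lambda^jS_i|\le C(1+y-x)$. If $y-x\ge1$, then $\dot S_i\ge c(y-x)$ and $-\ddot S_i\ge c(y-x)$.
\item Changing $\xi$ outside $[x-k,x+1]$ changes $\partial^j_\lambda S_i(x,x+1;\lambda)$ by at most $Ce^{-ck}$.
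\end{enumerate}
\end{lemma}

\begin{proof}
The exponential in the definition of $S_i$ lies between $e^{-CH_y}$ and $e^{-cH_y}$. This gives (i) and $c(y-x)\le S_i\le C(y-x)$. The derivatives of $S_i$ are cumulants up to sign, so (ii) follows by additivity. In (iii), the quantities $\mathbf E^i_x[H_{x+1}^j\exp\{\int_0^{H_{x+1}}(\xi_i-\lambda)\}]$ are bounded, and the one with $j=0$ is bounded below. Each changes by at most $C\,\mathbf E^i_xe^{-cH_{x-k}}\le Ce^{-ck}$.
\end{proof}

\begin{lemma}\label{lem-llt}
Let $\Theta$ be a sum of $N$ independent regular variables, with mean $m$ and variance $\Sigma^2$. Let $R\ge0$ be independent of $\Theta$, with mean at most $C$. Then the density $\varrho$ of $\Theta+R$ satisfies, uniformly as $N\to\infty$,
\[
\sup_s\big|\Sigma\varrho(s)-(2\pi)^{-1/2}e^{-(s-m)^2/(2\Sigma^2)}\big|\to0 .
\]
\end{lemma}

\begin{proof}
A regular variable has bounded third moment. Its characteristic function is bounded in $L^2$ and has modulus at most $1-c(\theta^2\wedge1)$. Hence the characteristic function of $(\Theta-m)/\Sigma$ converges to $e^{-\theta^2/2}$ and is at most $e^{-c\theta^2}$ in modulus for $|\theta|\le\Sigma$. Its $L^1$ norm on $|\theta|>\Sigma$ is at most $C\Sigma e^{-cN}$. Fourier inversion gives the claim for $R=0$. Adding $R$ produces an error $O(1/\Sigma)$.
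\end{proof}

Let $p_i(s,y,x)$ be the kernel of $\frac12\sigma_i^2\partial^2+\xi_i$, extended by $0$ for $s<0$. Put $G_i^\lambda(y,x)=\int_0^\infty e^{-\lambda s}p_i(s,y,x)\dif s$. Comparison with constant rates gives $c\le G_i^\lambda(x,x)\le C$. Decomposing at $H_x$, we get
\begin{equation}\label{eq-G}
G_i^\lambda(y,x)\le C\min\{e^{-S_i(y,x;\lambda)},e^{-c|x-y|}\}\qquad(x,y\in\R)
\end{equation}
and
\begin{equation}\label{eq-p}
p_i(s,y,x)=G_i^\lambda(x,x)\,e^{\lambda s-S_i(y,x;\lambda)}\varrho(s)\qquad(y\le x).
\end{equation}
Here $\varrho$ is the density of $H_x+R$, where $H_x$ has the tilted law and $R$ is independent with density $e^{-\lambda s}p_i(s,x,x)/G_i^\lambda(x,x)$. Lemma \ref{lem-llt} applies to $\varrho$.

\subsection{Estimates for the environment}

Let $\mathcal F_k=\sigma(\xi(l):l<k)$. Let $\mathcal G_n$ be the event that
\[
|\partial_\lambda^jS_i(x,y;\lambda)-(y-x)\gamma_i^{(j)}(\lambda)|\le(1+|y-x|)^{1/2}\log(n+|y-x|)
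\]
for $i\in\{1,2\}$, $j\in\{0,1\}$, $\lambda\in J_i$, $x\in[0,2n]$ and $y\in\R$.

\begin{lemma}\label{lem-mart}
We have $\P(\mathcal G_n^c)\le e^{-c\log^2n}$. Outside $\sC_I\cup\sC_{II}$ the following also hold.
\begin{enumerate}[(i)]
\item For $k\ge0$, $|V(\pm k)-\mathfrak m^\pm_k|\le C$. Here $\mathfrak m^+$ is an $(\mathcal F_k)$-martingale and $\mathfrak m^-$ is a martingale for $\sigma(\xi(-1),\dots,\xi(-k))$. Both start at $0$ and have bounded increments.
\item We have $\varsigma>0$, and $V(\lfloor N\cdot\rfloor)/\sqrt N\to\varsigma\mathsf B$ in law, locally uniformly.
\item For some $\ell$, the conditional variance of $\mathfrak m^\pm_{k+\ell}-\mathfrak m^\pm_k$ given the past is at least $1$.
\end{enumerate}
\end{lemma}

The next lemma says that $V$ falls off around a near-maximum.

\begin{lemma}\label{lem-ballot}
Fix $L\ge1$ and a regime other than $\sC_I,\sC_{II}$. For $K\ge1$, $0<\eta\le1/4$ and $m\ge1$, consider the event that
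\begin{align*}
V(j)&\le L|j|/\sqrt m&&\text{for all }|j|\le m,\\
V(j)&>-|j|^{1/4}-L|j|/\sqrt m&&\text{for some }K\le|j|\le\eta m .
\end{align*}
Its probability is at most $C_L(K^{-1/4}+\sqrt\eta)/m$.
\end{lemma}

The proofs are in Appendices \ref{app-A} and \ref{app-B}.

\subsection{Many-to-one lemmas}

We recall some standard facts; see \cite[Section 4]{BM} and \cite{HH}. Given the type $1$ process, the births of the particles of $\mathcal B$ form a rate $1$ Poisson process along its paths, and the families are independent. The mean density of births at time $s$ and position $x$ is $p_1(s,0,x)$.

Start a type $2$ particle at $x$ and stop its descendants on reaching $[n,\infty)$. Let $A$ be the number stopped by time $r$, with $A=0$ if $r<0$. Put
\[
w(x,r)=\mathsf P^\xi(A\ge1),\qquad \bar w(x,r)=\mathsf E^\xi A,\qquad w_\eta(x,r)=1-\mathsf E^\xi(1-\eta)^A
\]
for $0<\eta\le1$. Then $w_\eta\le w\wedge\eta\bar w$. For $x<n$, the many-to-one formula gives $\bar w(x,r)=\mathbf E^2_x[\exp\{\int_0^{H_n}\xi_2\};H_n\le r]$. Hence, for all $x$ and $r$,
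\begin{equation}\label{eq-w}
w(x,r)\le\bar w(x,r)\le e^{\lambda r-S_2(x\wedge n,n;\lambda)} .
\end{equation}
The same bound holds for type $1$ with $S_1$ in place of $S_2$. The mild form of the F-KPP equation for $w_\eta$, with the killed kernel bounded by $p_2$, gives
\begin{equation}\label{eq-duh2}
w_\eta(x,r)\ge\eta\bar w(x,r)-b_2\int_0^r\!\int_{-\infty}^np_2(s,x,z)\,w_\eta(z,r-s)^2\dif z\dif s .
\end{equation}

Finally, let $F\ge0$ be bounded with compact support. For the process started from a type $1$ particle at $z$ at time $r$, let $Y=\int_r^\infty\sum_{u\in N_s^1}F(s,X_u(s))\dif s$. Put $U(r,z)=\mathsf E^\xi Y$ and $\underline U(r,z)=1-\mathsf E^\xi e^{-Y}$. The corresponding equation reads
\begin{equation}\label{eq-duh1}
(U-\underline U)(r,z)=\int_r^\infty\!\int_\R p_1(s-r,z,x)\,(\xi_1\underline U^2+F\underline U)(s,x)\dif x\dif s .
\end{equation}

\section{The variational formula}

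In this section we fix $\xi\in\mathcal G_n$.

\subsection{Choice of the tilts}

If $\kappa=0$, put $\tilde h_n=h_n$. In $\sC_I$ and $\sC_{II}$, with $d=k-qn$, we have $h_n(k)-g_n\ge c|d|-C(1+|d|)^{1/2}\log n$. Hence
\begin{equation}\label{eq-normal}
\tau_n=g_n+O(\log^2n)\qquad\text{in }\sC_I\cup\sC_{II}.
\end{equation}
If $\kappa>0$, let $\tilde d$ be the point of $[-n^{3/4},n^{3/4}]$ closest to $d=k-qn$, and put
\[
\lambda^{(k)}=\lambda_*+\frac{\Delta\tilde d}{Dn},\qquad\tilde h_n(k)=\frac{S(k,\lambda^{(k)})}{\lambda^{(k)}},\qquad\Psi_k=kf_1+(n-k)f_2 .
\]

\begin{lemma}\label{lem-tilt}
Let $\kappa>0$. Then $|x_n-qn|\le n^{2/3}\log n$, and
\begin{align*}
&\tilde h_n(k)=h_n(k)+O(n^{1/4}\log n),\quad\Psi_k'(\lambda^{(k)})=O(\sqrt n)&&\text{if }|d|\le n^{3/4},\\
&\tilde h_n(k)\ge\tau_n+c\sqrt n&&\text{if }|d|\ge n^{3/4}/2 .
\end{align*}
\end{lemma}

\begin{proof}
On $\mathcal G_n$ we have $S(k,\lambda_*)/\lambda_*=g_n+O((1+|d|)^{1/2}\log n)$. This gives the bound on $x_n$. By Taylor's formula,
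\begin{align*}
\Psi_k(\lambda_*+\epsilon)-\Psi_k(\lambda_*)&=d\Delta\epsilon-nD\epsilon^2/2+O(|d|\epsilon^2+n|\epsilon|^3),\\
\Psi_k'(\lambda_*+\epsilon)&=d\Delta-nD\epsilon+O(|d\epsilon|+n\epsilon^2).
\end{align*}
The second line gives the bound on $\Psi_k'$. The derivative of $S(k,\lambda)/\lambda-\Psi_k(\lambda)$ is $O(\sqrt n\log n)$ on $\mathcal G_n$. Therefore
\[
\tilde h_n(k)=\frac{S(k,\lambda_*)}{\lambda_*}+\frac\kappa n\Big(d\tilde d-\frac{\tilde d^2}2\Big)+O(n^{1/4}\log n+|d|n^{-1/2}).
\]
This proves the claim for $|d|\le n^{3/4}$. For $|d|\ge n^{3/4}/2$ it gives $\tilde h_n(k)\ge g_n+c|d|n^{-1/4}$.
\end{proof}

In every regime we thus have $\min\tilde h_n=\tau_n+O(n^{1/4}\log n)$ and $\tau_n=n/v+O(\sqrt n\log n)$.

\subsection{Lower bound for the passage time}

Let $I_0=(-\infty,1)$, $I_n=[n,\infty)$, and $I_k=[k,k+1)$ for $0<k<n$.

\begin{lemma}\label{lem-lower}
For $C$ large enough, $\mathsf P^\xi(T_n\le\min\tilde h_n-Cn^{1/4})\le e^{-cn^{1/4}}$.
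\end{lemma}

\begin{proof}
Fix $k$, and let $\mu_1\le\mu_2$ be the tilts used for the two types in $\tilde h_n(k)$. Let $Z_k=\sum e^{-\mu_1s}$, summed over the birth times $s$ of the families founded in $I_k$. By \eqref{eq-G}, $\mathsf E^\xi Z_k\le Ce^{-S_1(0,k;\mu_1)}$. So, outside an event of probability $Ce^{-n^{1/4}}$, we have $Z_k\le\exp\{n^{1/4}-S_1(0,k;\mu_1)\}$.

Since $\mu_1\le\mu_2$, we have $\sum e^{-\mu_2s}\le Z_k^{\mu_2/\mu_1}$. By \eqref{eq-w}, the conditional probability that one of these families reaches $n$ by time $t$ is then at most
\[
Ce^{\mu_2t-S_2(k,n;\mu_2)}Z_k^{\mu_2/\mu_1}\le C\exp\{\mu_2(t-\tilde h_n(k))+n^{1/4}\mu_2/\mu_1\}.
\]
Sum over $k$. Finally, a type $1$ particle reaches $n$ by time $t\le\tilde h_n(n)$ with probability at most $e^{-c(\tilde h_n(n)-t)}$.
\end{proof}

\subsection{Upper bound for the passage time}

Let $0\le y\le x\le z\le n$ be integers and $L=z-y$. We consider lineages that cross $[y,x]$ as type $1$ and $[x,z]$ as type $2$. For $1\le j\le L$, let $i(j)=1$ if $y+j\le x$ and $i(j)=2$ otherwise. Put $s_j(\cdot)=S_{i(j)}(y+j-1,y+j;\cdot)$. Let $\lambda$ lie in the middle half of each $J_{i(j)}$, and set
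\[
\mathcal S=\sum_{j\le L}s_j(\lambda),\qquad\mathcal A(j)=\lambda^2\sum_{l\le j}f'_{i(l)}(\lambda).
\]

\begin{lemma}\label{lem-upper}
Suppose that $\mathcal A$ is concave and $|\mathcal A(L)|\le C\sqrt L$. Start from a type $1$ particle at $y$. With probability at least $1-e^{-cn^{1/4}}$, the level $z$ is reached by time $\mathcal S/\lambda+Cn^{1/4}$. If $x=z$, it is reached by a type $1$ particle within this time.
\end{lemma}

\begin{proof}
\textbf{Step 1: a spine bound.} Define an auxiliary process as follows. Run the type $1$ particles until they hit $x$. Replace each of them there by a type $2$ particle, and stop the descendants of these at $z$. In the true process, a type $1$ particle at $x$ has a type $2$ descendant visiting $x$ within one time unit with probability at least $c$. This is independent of what happens after that visit. So the true process reaches $z$ by time $t+1$ with probability at least $cP(t)$, where $P(t)$ is the probability that the auxiliary process reaches $z$ by time $t$. If $x=z$, no replacement is made.

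Let $Z=\sum e^{\mathcal S-\lambda H}$, summed over the arrival times $H$ at $z$. It has mean $1$. We use the spine description of the law biased by $Z$ \cite{CR,HH}. The spine follows the $\lambda$-tilted laws, and independent unbiased processes branch off it at rate $2\xi_i$. Let $\zeta_j$ be the crossing times of the spine, and put $E_j=\sum_{l\le j}(\lambda\zeta_l-s_l(\lambda))$. The processes that branch off during the $(j+1)$-th crossing contribute at most $Ce^{-E_j}$ to the mean of $Z$ given the spine. Write $\hat{\mathsf E}$ for the biased expectation. By Jensen's inequality,
\begin{equation}\label{eq-spine}
P(t)\ge\hat{\mathsf E}\Big[\frac{1_{\{\zeta_1+\dots+\zeta_L\le t\}}}Z\Big]\ge c\,\hat{\mathsf E}\Big[\frac{1_{\{\zeta_1+\dots+\zeta_L\le t\}}}{\sum_{j=0}^Le^{-E_j}}\Big].
\end{equation}

\textbf{Step 2: we show that $P(\mathcal S/\lambda+n^{1/5})\ge e^{-Cn^{1/5}}$.} If $L<\log^3n$, restrict \eqref{eq-spine} to the event that all $\zeta_j$ lie in $[1,2]$. Assume now $L\ge\log^3n$, and put $j^*=j\wedge(L-j)$.

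On $\mathcal G_n$ we have $\hat{\mathsf E}E_j=\mathcal A(j)+r(j)$ with $|r(j)-r(l)|\le C|j-l|^{1/2}\log n$. By the hypotheses on $\mathcal A$,
\[
|\hat{\mathsf E}E_L|\le C\sqrt L\log n,\qquad\hat{\mathsf E}E_j-\tfrac jL\hat{\mathsf E}E_L\ge-C\sqrt{j^*}\log n .
\]
Fix a small $\epsilon>0$. By Lemma \ref{lem-S}(ii), there are $\mu_j\in J_{i(j)}$ with
\[
\lambda\dot s_j(\mu_j)=\lambda\dot s_j(\lambda)+\epsilon\big[(j^*)^{3/5}-((j-1)^*)^{3/5}\big]-\tfrac1L\hat{\mathsf E}E_L,
\]
and $\sum(\mu_j-\lambda)^2\le Cn^{1/5}$. Let $\tilde{\mathsf P}$ be the law under which the $\zeta_j$ are independent and $\mu_j$-tilted. Then
\[
\tilde{\mathsf E}E_L=0,\qquad\tilde{\mathsf E}E_j\ge\epsilon(j^*)^{3/5}-C\sqrt{j^*}\log n .
\]
By Lemma \ref{lem-llt}, $\tilde{\mathsf P}(|E_L|\le1)\ge cn^{-1/2}$. Put $\bar\zeta_j=\zeta_j-\tilde{\mathsf E}\zeta_j$. By Bernstein's inequality, outside an event of probability $O(n^{-2})$,
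\[
\Big|\sum_{j<l\le j'}\bar\zeta_l\Big|\le\sqrt{j'-j}\,\log^2n\ \text{ for all }j<j',\qquad\Big|\sum_j(\mu_j-\lambda)\bar\zeta_j\Big|\le n^{1/5}.
\]
Suppose that these bounds hold and $|E_L|\le1$. Summing from the nearer endpoint gives
\[
E_j\ge\epsilon(j^*)^{3/5}-C\sqrt{j^*}\log^2n-1\ge-C\log^{12}n .
\]
Also $\sum\zeta_j\le(\mathcal S+1)/\lambda$, and the likelihood ratio of the crossing times satisfies
\[
\log\frac{\dif\hat{\mathsf P}}{\dif\tilde{\mathsf P}}=\sum_j\big[(\mu_j-\lambda)\bar\zeta_j+O((\mu_j-\lambda)^2)\big]\ge-Cn^{1/5}.
\]
Inserting these estimates in \eqref{eq-spine} proves the claim.

\textbf{Step 3: independent trials.} Let $\rho=n^{1/4}$. The type $1$ population dominates a Yule process of rate $a$. With a first moment bound, this shows that at time $\rho$ there are at least $e^{a\rho/2}$ type $1$ particles within distance $C\rho$ of $y$, except with probability $e^{-c\rho}$. For $C'$ large, the line of descent of each returns to $y$ within time $C'\rho$ with probability at least $e^{-a\rho/4}$. Apply Steps 1 and 2 from each return. All these trials fail with probability at most $\exp\{-ce^{a\rho/4-Cn^{1/5}}\}$.
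\end{proof}

\begin{proof}[Proof of \eqref{eq-T}]
The lower bound follows from Lemmas \ref{lem-tilt} and \ref{lem-lower}. For the upper bound we apply Lemma \ref{lem-upper}.

If $\kappa>0$, take $(y,x,z)=(0,x_n,n)$ and $\lambda=\lambda^{(x_n)}$. Then $\mathcal A$ is concave because $\Delta>0$, and $\mathcal A(n)=\lambda^2\Psi'_{x_n}(\lambda)=O(\sqrt n)$.

If $\kappa=0$, take first $(y,x,z)=(0,k,k)$ with $\lambda_1$, and then $(k,k,n)$ with $\lambda_2$. Here $k=n$ in $\sC_I$, $k=0$ in $\sC_{II}$ and $k=x_n$ in $\sB_{I,II}$. In each application $\mathcal A=0$. The Markov property gives $T_n\le h_n(k)+Cn^{1/4}$ with probability at least $1-2e^{-cn^{1/4}}$. We conclude with \eqref{eq-normal} and the bound on $\P(\mathcal G_n^c)$.
\end{proof}

\section{The corrections in the six regimes}

\begin{proof}[Proof of \eqref{eq-M}]
Let $N=\lfloor vt\rfloor$. We claim that on $\mathcal G_N$,
\begin{equation}\label{eq-reg}
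\tau_n=\tau_N+(n-N)/v+O(N^{3/10})\qquad\text{for }|n-N|\le\sqrt N\log^2N .
\end{equation}
In $\sC_I\cup\sC_{II}$ this follows as in \eqref{eq-normal}. In the other regimes $V$ is centered, $f_2(\lambda_2)=1/v$, and
\begin{equation}\label{eq-hV}
h_n(k)=S_2(0,n;\lambda_2)/\lambda_2-V(k)+\kappa(k-qn)^2/(2n).
\end{equation}
For $n,n'$ in the above range, compare $h_{n'}(x_n\wedge n')$ with $h_n(x_n)$. The first term changes by $(n'-n)/v+O(N^{1/4}\log^2N)$. The second changes by $O(N^{1/4}\log^2N)$. So does the third, since $|x_n-qn|\le N^{3/4}$ when $\kappa>0$. Exchanging $n$ and $n'$ gives \eqref{eq-reg}.

Let $n_\pm=\lfloor N+v(t-\tau_N)\pm C_1N^{3/10}\rfloor$ with $C_1$ large. These integers lie in the range of \eqref{eq-reg}. Apply \eqref{eq-T} to every $n$ in that range. With probability at least $1-e^{-c\log^2t}$,
\[
T_{n_+}>t,\qquad t-CN^{3/10}\le T_{n_-}\le t .
\]
The first inequality gives $M_t<n_+$. Now follow a line of descent from the first particle to reach $n_-$. It stays above $n_--N^{3/10}$ for a time $CN^{3/10}$, except with probability $e^{-cN^{3/10}}$. This gives the lower bound on $M_t$.
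\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}(ii)]
By \eqref{eq-T} we may replace $T_n$ by $\tau_n$. Put $k_n=\lfloor qn\rfloor$. By \eqref{eq-hV},
\begin{equation}\label{eq-par}
g_n-h_n(k_n+j)=V(k_n+j)-V(k_n)-\kappa j^2/(2n)+O(1)
\end{equation}
for $-k_n\le j\le n-k_n$. In $\sB_{I,II}$ the claim follows from Lemma \ref{lem-mart}(ii).

Let $\kappa>0$. Set $j=\lfloor(\varsigma n/\kappa)^{2/3}s\rfloor$ and divide \eqref{eq-par} by $(\varsigma^4n/\kappa)^{1/3}$. By stationarity and Lemma \ref{lem-mart}(ii), the result converges in law, locally uniformly, to $\mathsf B_s-s^2/2$ on the stated domain. Azuma's maximal inequality for $\mathfrak m^\pm$, applied on dyadic blocks, gives for $r\ge1$
\begin{equation}\label{eq-tail}
\begin{aligned}
&\P\big(V(j)\ge\kappa j^2/(4n)\text{ for some }|j|\ge rn^{2/3}\big)\le Ce^{-cr^3},\\
&\P\big(V(j)\ge r^2n^{1/3}\text{ for some }|j|\le rn^{2/3}\big)\le Ce^{-cr^3}.
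\end{aligned}
\end{equation}
So the rescaled maximizers are tight. The limit process has a unique maximizer, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mean}]
A first moment bound from above and one line of descent from below give $\E M_t^2\le Ct^2$. Also $0\le\tau_N\le CN$ and $\E g_N=N/v+O(1)$. So \eqref{eq-M} and the Cauchy--Schwarz inequality yield
\[
\E M_t=vt+v\,\E(g_N-\tau_N)+O(t^{3/10}),\qquad N=\lfloor vt\rfloor .
\]
In $\sC_I\cup\sC_{II}$, use \eqref{eq-normal}. If $\kappa>0$, then $(g_N-\tau_N)/N^{1/3}$ is uniformly integrable by \eqref{eq-tail}, so its mean converges to that of its limit. In $\sB_{I,II}$, Azuma's inequality gives the same for $(g_N-\tau_N)/\sqrt N$, and $\E\max_{[0,1]}\mathsf B=\sqrt{2/\pi}$.
\end{proof}

\section{Localization in $\sC_{III}$}

As in \cite{BM,MR2}, we first confine the change of type to a space-time window, and then compute a Laplace functional given the type $1$ particles. We fix $\xi\in\mathcal G_n$ unless stated otherwise.

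Since $f_2'(\lambda_*)<0<f_1'(\lambda_*)$, we can choose first $\alpha\in(0,1]$ and then $\delta>0$ so small that, with $\lambda_\pm=\lambda_*\pm\delta$ and $\lambda_0=\lambda_-/(1+\alpha)$,
\begin{equation}\label{eq-gap}
\begin{gathered}
\gamma_1((1+\alpha)\lambda_-)>(1+\alpha)\gamma_1(\lambda_+),\qquad\lambda_-\gamma_1'(\lambda_*)>\gamma_1(\lambda_+),\\
(1+\alpha)\gamma_2(\lambda_0)>\gamma_2(\lambda_+),
\end{gathered}
\end{equation}
and all the arguments lie in $J$. Define
\begin{gather*}
\Omega_n=\{(s,x):\ |s-qn\gamma_1'(\lambda_*)|\le n^{4/5},\ |x-qn|\le n^{3/4}\},\\
\nu_t(\dif s,\dif x)=p_1(s,0,x)\,w(x,t-s)\dif s\dif x .
\end{gather*}
Thus $\nu_t$ is the mean measure of the births of families with $T_{n,u}\le t$. Let $\bar\nu_t\ge\nu_t$ be the same measure with $\bar w$ in place of $w$. By \eqref{eq-G} and \eqref{eq-w},
\begin{equation}\label{eq-cell}
\bar\nu_t(\R\times I_k)\le C\exp\{\lambda^{(k)}(t-\tilde h_n(k))\}.
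\end{equation}

\subsection{The mean measure of the leading families}

\begin{lemma}\label{lem-out}
If $|t-\tau_n|\le n^{3/10}$, then $\bar\nu_t(\Omega_n^c)\le e^{-c\sqrt n}$. The same holds if $\Omega_n$ is translated in time by a bounded amount.
\end{lemma}

\begin{proof}
For $|x-qn|>n^{3/4}$, use \eqref{eq-cell} and Lemma \ref{lem-tilt}. For the other $x$, the inequality $\tau_n\le h_n(\lfloor x\rfloor)$ gives
\begin{equation}\label{eq-crude}
\lambda_*t-S(x,\lambda_*)\le C\sqrt n .
\end{equation}
Put $\bar s=qn\gamma_1'(\lambda_*)$ and $\epsilon=\pm n^{-1/4}$. On $\mathcal G_n$,
\[
S_1(0,x;\lambda_*-\epsilon)=S_1(0,x;\lambda_*)-\epsilon\bar s+O(\sqrt n).
\]
By \eqref{eq-G}, \eqref{eq-w} and \eqref{eq-crude}, it follows that
\[
\int e^{\epsilon(s-\bar s)}p_1(s,0,x)\,\bar w(x,t-s)\dif s\le e^{C\sqrt n}.
\]
So the times with $|s-\bar s|\ge n^{4/5}/2$ contribute at most $\exp\{C\sqrt n-n^{11/20}/2\}$.
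\end{proof}

The comparison of $w$ with $\bar w$ involves the environment near $n$, through
\[
\Gamma_n=1+\int_{-\infty}^n(1+n-z)\exp\{S_2(z,n;\lambda_+)-(1+\alpha)S_2(z,n;\lambda_0)\}\dif z .
\]
The law of $\Gamma_n$ does not depend on $n$. By \eqref{eq-gap}, it is a.s.\ finite, and $\Gamma_n\le e^{C\log^2n}$ on $\mathcal G_n$.

\begin{lemma}\label{lem-w}
If $|t-\tau_n|\le n^{3/10}$, then $\nu_t\ge c\,\Gamma_n^{-1/\alpha}\bar\nu_t$ on $\Omega_n$.
\end{lemma}

\begin{proof}
Let $(s,x)\in\Omega_n$ and $r=t-s$. Since $q\gamma_1'(\lambda_*)+(1-q)\gamma_2'(\lambda_*)=1/v$, we have $r=(n-x)\gamma_2'(\lambda_*)+O(n^{4/5})$. So $\dot S_2(x,n;\lambda)=r$ for some $\lambda=\lambda_*+o(1)$. By Lemma \ref{lem-llt},
\begin{equation}\label{eq-wlow}
\bar w(x,r)\ge cn^{-1/2}e^{\lambda r-S_2(x,n;\lambda)} .
\end{equation}
By \eqref{eq-w},
\[
w_\eta(z,\rho)^2\le(\eta\bar w(z,\rho))^{1+\alpha}\le\eta^{1+\alpha}e^{\lambda_-\rho-(1+\alpha)S_2(z,n;\lambda_0)} .
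\]
Moreover, for all $z\le n$,
\[
\int_0^rp_2(\rho,x,z)e^{\lambda_-(r-\rho)}\dif\rho\le Cn^{-1/2}(1+n-z)\,e^{\lambda r-S_2(x,z;\lambda)} .
\]
For $z\ge(x+n)/2$ this follows from \eqref{eq-p}, Lemma \ref{lem-llt} and $\lambda-\lambda_-\ge\delta/2$. For smaller $z$ it follows from \eqref{eq-G}, because $n-z\ge cn$.

Insert these bounds in \eqref{eq-duh2}, and use \eqref{eq-wlow} and $\lambda\le\lambda_+$. We obtain
\[
w(x,r)\ge(\eta-C\eta^{1+\alpha}\Gamma_n)\,\bar w(x,r).
\]
Take $\eta=(2C\Gamma_n)^{-1/\alpha}$.
\end{proof}

\begin{lemma}\label{lem-center}
We have $|t_n-\tau_n|\le n^{3/10}/2$, and $\nu_{t_n}$ has mass $1$. For fixed $y$ and $|k-qn|\le n^{3/4}$,
\[
\nu_{t_n+y}(\R\times I_k)\le C_y\Gamma_n^{1/\alpha}\exp\{\lambda_*(V(k)-V(x_n))+C\epsilon_n|k-x_n|\},
\]
where $\epsilon_n=|x_n-qn|/n+n^{-1/2}\log n$.
\end{lemma}

\begin{proof}
Let $|t-\tau_n|\le n^{3/10}$. By Lemma \ref{lem-tilt} and its proof, $\dot S(x_n,\lambda^{(x_n)})=n/v+O(\sqrt n\log n)$. The same estimate holds for $t$. So $\dot S(x_n,\hat\lambda)=t$ for some $\hat\lambda=\lambda^{(x_n)}+O(n^{-1/2}\log n)$. Put $\Lambda_t=n^{-1/2}e^{\hat\lambda t-S(x_n,\hat\lambda)}$. A Taylor expansion at $\hat\lambda$ gives
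\begin{equation}\label{eq-Lam}
\log\Lambda_t=\lambda^{(x_n)}(t-\tilde h_n(x_n))+O(\log^2n)=\lambda^{(x_n)}(t-\tau_n)+O(n^{1/4}\log n).
\end{equation}

By \eqref{eq-p}, for $0\le x\le n$ and any $t'$, the spatial density of $\bar\nu_{t'}$ at $x$ is
\[
G_1^{\hat\lambda}(x,x)\,e^{-S(x,\hat\lambda)}\int_0^{t'}e^{\hat\lambda\rho}\varrho_x(\rho)\dif\rho .
\]
Here $\varrho_x$ is a density as in Lemma \ref{lem-llt}, with $m=\dot S(x,\hat\lambda)$ and $\Sigma^2$ of order $n$. Hence the spatial density is at most
\begin{equation}\label{eq-dens}
C\Lambda_t\exp\{\hat\lambda(t'-t)+S(x_n,\hat\lambda)-S(x,\hat\lambda)\}.
\end{equation}
It is at least $c\Lambda_t$ if $t'=t$ and $|x-x_n|\le1$. Since $\Lambda_t\ge e^{-Cn^{3/10}}$, Lemmas \ref{lem-out} and \ref{lem-w} show that $\nu_t$ has mass at least $c\,\Gamma_n^{-1/\alpha}\Lambda_t$.

By \eqref{eq-Lam}, this mass exceeds $1$ at $t=\tau_n+n^{3/10}/2$. By \eqref{eq-cell}, it is less than $1$ at $t=\tau_n-n^{3/10}/2$. It is nondecreasing in $t$, and it is continuous because $w\le1$ and translations are continuous in $L^1$. This proves the first two claims, and also $\Lambda_{t_n}\le C\Gamma_n^{1/\alpha}$. The last claim follows from \eqref{eq-dens} with $t=t_n$, since $|\hat\lambda-\lambda_*|\le C\epsilon_n$.
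\end{proof}

\subsection{Convergence of the arrival times}

\begin{proof}[Proof of Theorem \ref{thm-loc}(i)]
By the Borel--Cantelli lemma we may assume that $\xi\in\mathcal G_n$ for all large $n$. Let $\varphi$ be a finite positive combination of indicators $1_{(-\infty,y_j]}$. Then $1-e^{-\varphi}=\sum c_j1_{(-\infty,y_j]}$ with $c_j\ge0$. Put
\[
\bar c=\sum_jc_je^{\lambda_*y_j}=\int(1-e^{-\varphi(y)})\lambda_*e^{\lambda_*y}\dif y .
\]
We shall show that
\begin{equation}\label{eq-lap}
\mathsf E^\xi\exp\Big\{-\sum_{u\in\mathcal B}\varphi(T_{n,u}-t_n)\Big\}\to\mathsf E^\xi e^{-\bar cW}.
\end{equation}
This gives joint convergence of the numbers of points in half-lines, and hence convergence of the point process and of its minimum. By Lemma \ref{lem-tilt} with $k=n$, a type $1$ particle reaches $n$ by time $t_n+y$ with probability at most $e^{-c\sqrt n}$. So the statement on $T_n$ follows as well.

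Use the notation of \eqref{eq-duh1} with
\[
F(s,x)=\sum_jc_j\,w(x,t_n+y_j-s)\,1_{\Omega_n}(s-y_j,x).
\]
By the Poisson property and Lemma \ref{lem-out}, the left side of \eqref{eq-lap} equals $1-\underline U(0,0)+o(1)$. Constants below may depend on the $y_j$.

\textbf{Step 1: the mean $U$.} We have
\[
U(r,z)=\sum_jc_j\int_{\Omega_n}\frac{p_1(s+y_j-r,z,x)}{p_1(s,0,x)}\,\nu_{t_n}(\dif s,\dif x),
\]
and $\nu_{t_n}(\Omega_n)\to1$. For $(s,x)\in\Omega_n$, apply \eqref{eq-p} with the $\lambda$ that solves $\dot S_1(0,x;\lambda)=s$. This $\lambda$ tends to $\lambda_*$ uniformly. Lemma \ref{lem-llt} then gives, for fixed $r$ and $z$,
\begin{equation}\label{eq-Ulim}
U(r,z)\to\bar c\,e^{-\lambda_*r+S_1(0,z;\lambda_*)} .
\end{equation}
It also gives, for all $r\ge0$ and $z\le qn/2$,
\begin{equation}\label{eq-Ubd}
U(r,z)\le C\bar c\,e^{-\lambda_-r+S_1(0,z^+;\lambda_+)} .
\end{equation}
For $z>qn/2$, \eqref{eq-G}, \eqref{eq-w} and \eqref{eq-crude} give
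\[
U(r,z)\le\bar c\exp\{C\sqrt n-\lambda_*r+S_1(0,z;\lambda_*)\}.
\]
For such $z$ we have $S_1(0,z;\lambda_+)-S_1(0,z;\lambda_*)\ge cn$. So \eqref{eq-Ubd} holds for all $z$. By \eqref{eq-gap}, it follows that $U\to0$ uniformly on the support of $F$.

\textbf{Step 2: the nonlinear terms.} Put
\[
\chi(s)=\int p_1(s,0,x)\exp\{(1+\alpha)(S_1(0,x^+;\lambda_+)-\lambda_-s)\}\dif x .
\]
By \eqref{eq-G} and \eqref{eq-gap}, $\int_0^\infty\chi<\infty$. Fix $\ell\ge0$. Write $U_u=U(\ell,X_u(\ell))$ and $\underline U_u=\underline U(\ell,X_u(\ell))$ for $u\in N^1_\ell$. Since $\underline U^2\le U^{1+\alpha}$, \eqref{eq-duh1} and \eqref{eq-Ubd} give
\begin{equation}\label{eq-def}
\mathsf E^\xi\sum_u(U_u-\underline U_u)\le C\bar c^{\,1+\alpha}\int_\ell^\infty\chi+o(1),\qquad\mathsf E^\xi\sum_u\underline U_u^2\le C\chi(\ell).
\end{equation}
By the branching property, $1-\underline U(0,0)=\mathsf E^\xi\prod_u(1-\underline U_u)$. Furthermore,
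\[
\Big|\prod_u(1-\underline U_u)-e^{-\sum_uU_u}\Big|\le\sum_u(U_u-\underline U_u+\underline U_u^2).
\]
By \eqref{eq-Ulim}, $\sum_uU_u\to\bar cW_\ell$ as $n\to\infty$. Now let $\ell\to\infty$ along a sequence on which $\chi(\ell)\to0$. This proves \eqref{eq-lap}.

\textbf{Step 3: positivity of $W$.} Take $\ell=0$ in \eqref{eq-def}, with the single level $y_1=0$. Letting $n\to\infty$ gives
\[
1-\mathsf E^\xi e^{-\bar cW}\ge\bar c-C\bar c^{\,1+\alpha}\int_0^\infty\chi,
\]
which is positive for small $\bar c$. Let $\pi(z)$ be the probability that the martingale started from $z$ has limit $0$. We have shown that $\pi(0)<1$. A line of descent visits every point, so $\pi(z)\le\pi(z')$ for all $z,z'$, and $\pi$ is constant. The first splitting gives $\pi=\pi^2$. Hence $\pi=0$.
\end{proof}

\subsection{Localization of the birthplace}

\begin{proof}[Proof of Theorem \ref{thm-loc}(ii)]
Given $\xi$, the probability in question is at most $\nu_{t_n+y}(|x-x_n|>K)$. Fix $\epsilon>0$ and let $m=\lceil n^{2/3}\rceil$. By Theorem \ref{thm-var}(ii), there is $R\ge1$ such that the event
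\[
\mathcal G_n\cap\{\Gamma_n\le R\}\cap\{|x_n-qn|\le Rm\}
\]
has probability at least $1-\epsilon$. On this event, for some $L=L(R)$ and all $|j|\le m$,
\begin{align*}
V(x_n+j)-V(x_n)&\le L|j|/\sqrt m,\\
\nu_{t_n+y}(\R\times I_{x_n+j})&\le C_{R,y}\exp\{\lambda_*(V(x_n+j)-V(x_n)+L|j|/\sqrt m)\}.
\end{align*}
The first line holds because $x_n$ minimizes \eqref{eq-hV}. The second is Lemma \ref{lem-center}.

Apply Lemma \ref{lem-ballot} around each of the at most $3Rm$ possible values of $x_n$. Outside a further event of probability $C_R(K^{-1/4}+\sqrt\eta)$,
\begin{equation}\label{eq-near}
\sum_{K\le|j|\le\eta m}\nu_{t_n+y}(\R\times I_{x_n+j})\le C_{R,y}\sum_{|j|\ge K}e^{-\lambda_*|j|^{1/4}} .
\end{equation}
Fix $\eta$ with $C_R\sqrt\eta\le\epsilon$. The rescaled process \eqref{eq-par} satisfies \eqref{eq-tail} and converges to a continuous limit with a unique maximizer. So there is $\eta'>0$ such that, with probability at least $1-\epsilon$ for large $n$,
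\[
h_n(k)\ge\tau_n+\eta'n^{1/3}\qquad\text{whenever }|k-x_n|>\eta m .
\]
By \eqref{eq-cell} and Lemmas \ref{lem-tilt} and \ref{lem-center}, these cells have total $\nu_{t_n+y}$-mass at most $Cne^{-c\eta'n^{1/3}}$. Together with \eqref{eq-near}, this bounds the double limit by $3\epsilon$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-mart}}\label{app-A}

We use Gordin's martingale approximation \cite{Gor}. Let $Y_l$ be $\partial^j_\lambda S_i(l,l+1;\lambda)$ or $V(l+1)-V(l)$, minus its mean. It is bounded and $\mathcal F_{l+1}$-measurable. Define
\[
\mathfrak m_k^+=\sum_{l\ge0}\big(\E[Y_l\,|\,\mathcal F_k]-\E[Y_l\,|\,\mathcal F_0]\big),\qquad\mathfrak m^-_k=-\sum_{-k\le l<0}\E[Y_l\,|\,\xi(-k),\dots,\xi(-1)].
\]
Both are martingales. For $\mathfrak m^-$, note that $Y_{-k-1}$ is independent of $\xi(-k),\dots,\xi(-1)$. By Lemma \ref{lem-S}(iii), they are within $C$ of $\sum_{0\le l<k}Y_l$ and $-\sum_{-k\le l<0}Y_l$ respectively. This proves (i).

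For integers $x,y$ and fixed $\lambda$, Azuma's inequality shows that half the deviation allowed in $\mathcal G_n$ is exceeded with probability at most $e^{-c\log^2(n+|y-x|)}$. Take a union bound over $x$, $y$ and a net of $J_i$ with mesh $1/(1+|y-x|)$. Interpolation by Lemma \ref{lem-S}(ii) then gives the bound on $\P(\mathcal G_n^c)$.

Now let $V$ be centered. The increments of $\mathfrak m^+$ are stationary and ergodic, with variance $\varsigma^2$. The martingale invariance principle \cite{HaHe} and stationarity give the convergence in (ii).

Suppose that $\varsigma=0$. Then $\mathfrak m^+=0$, so $|V(k)|\le C$ a.s.\ for all $k\ge0$. Let $(r_1,r_2)$ be in the support of $\xi(0)$. With positive probability, $\xi$ is within $1/k$ of $(r_1,r_2)$ on $[0,k)$. On this event, monotonicity in $\xi$ and Lemma \ref{lem-S}(iii) give
\[
V(k)=k\Big[\frac{\sqrt{2(\lambda_2-r_2)}}{\sigma_2\lambda_2}-\frac{\sqrt{2(\lambda_1-r_1)}}{\sigma_1\lambda_1}\Big]+O(1).
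\]
So the bracket vanishes on the support, which contradicts (B).

Finally, by Lemma \ref{lem-S}(iii), $\mathfrak m^\pm_{k+\ell}-\mathfrak m^\pm_k$ is within $C$ of a function of the $\ell$ newly revealed vectors. This function is independent of the past and has $L^2$ norm at least $\varsigma\sqrt\ell-C$. Taking $\ell$ large proves (iii). \qed

\section{Proof of Lemma \ref{lem-ballot}}\label{app-B}

Constants here may depend on $L$. Let $\mathfrak m$ be either of $\mathfrak m^\pm$. We first show that for $A\ge1$, $1\le N\le m$ and any bounded stopping time $\tau$, given the past at $\tau$,
\begin{equation}\label{eq-ballot}
\P\big(\mathfrak m_{\tau+j}-\mathfrak m_\tau\le A+Lj/\sqrt m\text{ for all }j\le N\big)\le CA/\sqrt N .
\end{equation}
We may assume that $\tau=0$, that $A\le\sqrt N$ and that $N$ is large. By sampling every $\ell$ steps and enlarging $L$, we may also assume that each step has conditional variance at least $1$.

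Put $Z_j=A+Lj/\sqrt N-\mathfrak m_j$, and let $\rho$ be its exit time from $[0,\sqrt N]$. Let $\phi(z)=1-e^{-\beta z/\sqrt N}$ with $\beta=2L+2$. Before $\rho$, the conditional drift of $\phi(Z_j)$ is at most
\[
e^{-\beta Z_j/\sqrt N}\Big(\frac{\beta L}N-\frac{\beta^2}{2N}+O(N^{-3/2})\Big)\le-\frac cN .
\]
Since $\phi(Z_{\rho\wedge N})\ge-C/\sqrt N$, optional stopping gives
\[
c\,\P(\rho\ge N)+\phi(\sqrt N)\,\P(\rho<N,\ Z_\rho>\sqrt N)\le\phi(A)+C/\sqrt N .
\]
The event in \eqref{eq-ballot} implies one of the two events on the left. This proves \eqref{eq-ballot}.

Now let $\mathcal E=\{\mathfrak m_j\le C+Lj/\sqrt m\text{ for all }j\le m\}$. By \eqref{eq-ballot}, $\P(\mathcal E)\le C/\sqrt m$. Let $\mathcal E'$ be the event that $\mathfrak m_j>-C-j^{1/4}-Lj/\sqrt m$ for some $j\in[K,\eta m]$, and let $\tau$ be the first such $j$. Consider $N=2^i\lceil K\rceil\le\eta m$. On $\mathcal E\cap\{N\le\tau<2N\}$, apply \eqref{eq-ballot} twice. Use it first on $[0,N]$ with $A=C$, and then for $\lfloor m/2\rfloor$ steps after $\tau$ with $A=C(N^{1/4}+N/\sqrt m)$. Summing over $i$ gives
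\[
\P(\mathcal E\cap\mathcal E')\le\sum_N\frac C{\sqrt N}\cdot\frac{N^{1/4}+N/\sqrt m}{\sqrt m}\le\frac{C(K^{-1/4}+\sqrt\eta)}{\sqrt m}.
\]
The event in the lemma implies $\mathcal E$ for both martingales and $\mathcal E'$ for at least one. The bounds for $\mathfrak m^+$ hold conditionally on $\mathcal F_0$, and $\mathfrak m^-$ is $\mathcal F_0$-measurable. So the bounds multiply, which proves the lemma. \qed

\end{document}
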